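\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,bbm}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},lmargin=80pt,tmargin=90pt]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}

\newcommand{\cC}{\mathsf{C}}
\newcommand{\cD}{\mathsf{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\mA}{\mathbb{A}}
\newcommand{\mG}{\mathbb{G}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\unit}{{\mathbbm{1}}}
\newcommand{\tto}{\twoheadrightarrow}
\newcommand{\Alg}{\mathsf{Alg}}
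\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Gen}{\mathsf{Gen}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\LRS}{\mathsf{Lrs}}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\bSpec}{\operatorname{\mathbf{Spec}}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\chr}{char}

\begin{document}
\title[Geometric realisations]{Geometric realisations in tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the symmetric tensor categories in which the spectrum of every commutative algebra has a structure sheaf with the usual universal property. This replaces a sufficient condition of Coulembier by a necessary and sufficient one. Over algebraically closed fields we classify the categories which satisfy either condition.
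\end{abstract}

\maketitle

\section*{Introduction}

We determine the exact range of the scheme theory which Coulembier attached to tensor categories in \cite{Geom}. A geometric realisation of a commutative algebra $A$ in a tensor category $\cC$ is a locally ringed space in $\cC$ with the universal property of an affine scheme. We call $\cC$ \emph{realisable} if every $A$ has a geometric realisation, with underlying space $\Spec A$ and with global sections $A$. The theorem on which \cite{Geom} rests, its Theorem~4.2.1, states that $\cC$ is realisable under the following hypothesis {\bf(H)}: in every algebra, the non-vanishing loci of the invariant elements form a basis of the Zariski topology. In the other direction, \cite[Example~4.1.3]{Geom} gives an algebra in $\Rep\,\mG_a$ without a geometric realisation.

Later work has stayed within {\bf(H)}. Homogeneous spaces were constructed in \cite{CS1} for geometrically reductive and maximally nilpotent categories, and these two properties were established for the higher Verlinde categories in \cite{GR,CFNO}. Together with the fibre functors of \cite{CF}, this implies that all finite tensor categories over algebraically closed fields of positive characteristic satisfy {\bf(H)}, see \cite[Proposition~4.5]{CFNO}. On the other hand, {\bf(H)} cannot be necessary. It fails for $\Rep\,\mG_m$, where graded schemes, as in \cite{Ca}, provide the realisations.

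Our main result, Theorem~\ref{ThmMain}, holds for every tensor category over every field. It states that $\cC$ is realisable if and only if the Zariski topology always has a basis of opens defined by flat epimorphisms. In positive characteristic this is equivalent to the variant of {\bf(H)} in which invariant elements are replaced by invertible subobjects. Over an algebraically closed field we turn the criterion into a classification, Theorem~\ref{ThmClass}:
\begin{enumerate}
\item In characteristic $p>0$, a tensor category is realisable if and only if each of its finitely generated tensor subcategories has enough projective objects, and has finitely many simple objects up to tensoring with invertible objects.
\item In characteristic zero, the realisable categories are the representation categories of those affine supergroups for which the even part of every algebraic quotient has a central torus as identity component.
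\item Hypothesis {\bf(H)} holds precisely for the unions of finite tensor categories, which in characteristic zero must also be semisimple.
\end{enumerate}
No growth condition is assumed here. Moderate growth is a consequence of realisability.

One can ask for less, namely that all geometric realisations exist, with no condition on their points. We prove that this is still equivalent to realisability if the characteristic is zero, or if $\cC$ has moderate growth. For a category of superexponential growth over an algebraically closed field of positive characteristic, we prove only that some algebra has no realisation which surjects onto its spectrum. We do not know whether, in such a category, all algebras could have realisations if these are allowed to miss some prime ideals.

Section~\ref{SecAff} introduces affine opens and states the main theorem. The relation between prime ideals and the open immersions of To\"en and Vaqui\'e \cite{TV} was studied earlier by Marty \cite{Ma}, and for ordinary rings the facts we need on flat epimorphisms go back to Lazard \cite{La}. In Section~\ref{SecSch} we prove sufficiency, along classical lines. We also extend the comparison with \cite{TV} in \cite[Theorem~5.5.1]{Geom} to all realisable categories. This includes the statement on fpqc descent, which in \cite{Geom} requires assumptions beyond {\bf(H)}.

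Most of the work concerns necessity. In Section~\ref{SecVis} we show that, in characteristic zero or under moderate growth, every domain embeds in a simple algebra. The proof follows Deligne's strategy from \cite{Del90,Del02} of producing copies of the unit until a growth bound intervenes, but does so in a Gabriel localisation. In Section~\ref{SecNec} we map ordinary affine spaces into a hypothetical realisation, and show that the divisors at infinity of its open subsets descend to $\cC$. For this we use the Nullstellensatzian algebras of \cite{BSY}. Section~\ref{SecClass} contains the classification. There, the use of $p$-th powers to pass from a group scheme in $\cC$ to an ordinary algebraic group is in the spirit of \cite{CS1}. Examples are collected in Section~\ref{SecEx}.

\section{Preliminaries}

\subsection{Tensor categories}

\subsubsection{}
Let $k$ be a field. As in \cite{Geom}, a {\bf tensor category} is an essentially small $k$-linear abelian rigid symmetric monoidal category with $\End(\unit)=k$, in which all objects have finite length. We fix such a category $\cC$. We write $\ell(X)$ for the length of $X$ and $X^\vee$ for its dual. The objects of $\cC$ are the compact objects of $\Ind\cC$, and every ind-object is the union of its compact subobjects. We set $X^0=\Hom(\unit,X)$.

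Tensor subcategories are full and closed under subquotients. The category $\cC$ is {\bf finitely generated} if some object lies in no proper tensor subcategory. It is {\bf finite} if it has enough projectives and finitely many simple objects. It has {\bf moderate growth} if $\ell(X^{\otimes n})$ is bounded exponentially in $n$, for each $X\in\cC$.

\subsection{Commutative algebra}

\subsubsection{}\label{Primes}
An algebra is a commutative algebra in $\Ind\cC$, and these form the category $\Alg\cC$. A proper ideal $\fp<A$ is prime if $XY\subset\fp$ implies $X\subset \fp$ or $Y\subset\fp$, for subobjects $X,Y\subset A$. A {\bf domain} is an algebra in which $0$ is prime. For $Z\subset A$, let $D(Z)\subset\Spec A$ be the set of primes which do not contain $Z$. These are the open subsets of the quasi-compact space $\Spec A$, and those with $Z$ compact form a basis.

If a non-empty set of non-zero compact subobjects of $A$ is closed under products, then some prime contains none of its members. Indeed, an ideal which is maximal with this property is prime, as in \cite[Lemma~2.2.5]{ComAlg}. In particular, a compact subobject which lies in all primes is nilpotent.

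\subsubsection{}\label{Flat}
Every $A$-module is a quotient of a flat module $A\otimes X$, so the usual rules for flat modules and $\Tor$ apply in $\Mod_{\cC}A$. A flat morphism $A\to B$ is faithfully flat if and only if $\fm B\ne B$ for all maximal ideals $\fm<A$. In that case $A$ is the equaliser of $B\rightrightarrows B\otimes_AB$, so a faithfully flat epimorphism is invertible, see \cite[2.3.4 and 2.3.5]{ComAlg}. Modules and algebras descend along faithfully flat morphisms, see \cite[\S 4.10]{Brand}. Every non-zero algebra is faithfully flat over $\unit$.

\subsubsection{}\label{Simple}
An algebra $S$ is {\bf simple} if it is simple as an $S$-module. Then $F=S^0=\End_S(S)$ is a field. For an $F$-vector space $N$, the submodules of $S\otimes_FN$ are the $S\otimes_FN'$ with $N'\subset N$ a subspace. Hence, for an ordinary $F$-algebra $R$, the ideals of $S\otimes_FR$ correspond to those of $R$.

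As in \cite[\S 4.2]{ComAlg}, a prime ideal is {\bf visible} if it is the kernel of a morphism to a simple algebra. The phrase `all primes are visible' will refer to all algebras in $\cC$.

\begin{lemma}\label{LemLift}
Let $B$ be a commutative algebra in an $\mathbb{F}_p$-linear abelian symmetric monoidal category with right exact tensor product, and let $J<B$ be a nilpotent ideal. For every $f:\unit\to B/J$ there is a power $m$ of $p$ such that $f^m$ lifts to a morphism $\unit\to B$.
\end{lemma}
\begin{proof}
By induction it suffices to lift $f^p$ when $J^2=0$. Pulling back $B\to B/J$ along $f$ gives an extension
$$0\to J\to X\xrightarrow{\epsilon}\unit\to0$$
with a morphism $X\to B$. Let $T_i\subset X^{\otimes p}$ be the sum of the images of the products in which $i$ factors are replaced by $J$. Then $X^{\otimes p}/T_1=\unit$, and there is an epimorphism $J^{\oplus p}\to T_1/T_2$. Applying $\epsilon$ to all factors but one, in the $p$ possible ways, defines a morphism
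\begin{equation}\label{eqFib}
X^{\otimes p}/T_2\;\to\; X\times_{\unit}\cdots\times_{\unit}X.
\end{equation}
It induces the identity on $\unit$, and the composite $J^{\oplus p}\to T_1/T_2\to J^{\oplus p}$ is the identity. So \eqref{eqFib} is an isomorphism.

The multiplication $X^{\otimes p}\to B$ vanishes on $T_2$, and therefore defines a morphism from the fibre product to $B$. By commutativity, its restriction to each copy of $J$ is multiplication by $f^{p-1}$. Its composite with the diagonal of $X$ thus restricts to $pf^{p-1}=0$ on $J$. The resulting morphism $\unit=X/J\to B$ lifts $f^p$.
\end{proof}

\subsection{Geometric realisations}

\subsubsection{}\label{DefReal}
We recall some definitions from \cite[\S 2 and \S 4]{Geom}. An algebra is local if it has a unique maximal ideal. The objects of $\LRS\cC$ are topological spaces with a sheaf of algebras whose stalks are local, and its morphisms are required to be local on stalks. A {\bf geometric realisation} of $A$ is an object $\bX=(X,\cO)$ of $\LRS\cC$ with a morphism $\eta_A:A\to\Gamma(\bX)$ which induces bijections
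$$\LRS\cC(\bY,\bX)\;\xrightarrow{\sim}\;\Alg\cC(A,\Gamma(\bY)),\qquad \bY\in\LRS\cC.$$
Taking preimages of the maximal ideals of the stalks gives a function $t_A:X\to\Spec A$. Testing against one-point spaces shows that its image is the set of visible primes.

\begin{definition}
The category $\cC$ is {\bf realisable} if every algebra $A$ has a geometric realisation for which $t_A$ is a homeomorphism and $\eta_A$ is an isomorphism.
\end{definition}

\subsubsection{}
In this terminology, \cite[Theorem~4.2.1]{Geom} says that the following condition, which is Hypothesis~1.3.1 there, implies realisability.
\begin{enumerate}
\item[{\bf(H)}] For every algebra $A$, the subsets $D(f)$ with $f\in A^0$ form a basis of $\Spec A$.
\end{enumerate}
Equivalent forms are that $D(I)=D(I^0)$ for all ideals $I$, and that $\Spec A\to\Spec A^0$ is always a topological embedding.

\section{Affine opens}\label{SecAff}

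\subsection{Flat epimorphisms}
For a flat epimorphism $A\to A'$ in $\Alg\cC$, we call the set of primes $\fp<A$ with $\fp A'\ne A'$ its {\bf locus}.

\begin{lemma}\label{LemEpi}
Let $A\to A'$ be a flat epimorphism with locus $U$, and let $A\to B$ be any algebra morphism.
\begin{enumerate}
\item Every ideal of $A'$ is generated by its preimage in $A$, and $\Spec A'\to\Spec A$ is a homeomorphism onto $U$.
\item The locus of $B\to B\otimes_AA'$ is the preimage of $U$.
\item The morphism $A\to B$ factors through $A'$ if and only if $\Spec B$ is mapped into $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $A'\otimes_AA'=A'$, we have $A'\otimes_AM=M$ for every $A'$-module $M$. Let $J<A'$ have preimage $I$. Tensoring $A/I\hookrightarrow A'/J$ with $A'$ shows that $J=IA'$. Hence $\Spec A'\to\Spec A$ is an embedding with image in $U$.

To see that $\fp\in U$ is in the image, we pass to $A/\fp$, so that $A$ is a domain and $A'\ne0$. The kernel $N$ of $A\to A'$ satisfies $A'\otimes_AN=0$. If $N$ had a non-zero compact subobject $Z$, multiplication would give a monomorphism $A\to N\otimes Z^\vee$, and flatness would force $A'=0$. So $A\subset A'$. Every non-zero ideal of $A'$ meets $A$, so $A'$ is a domain. This proves (1).

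If a prime $\fq<B$ lies over $\fp$, then $A'/\fp A'\to A'\otimes_AB/\fq$ is an inclusion of unital algebras. One side is therefore zero if and only if the other is, which proves (2). If $\Spec B$ is mapped into $U$, then $B\to B\otimes_AA'$ is a faithfully flat epimorphism by (2), so it is invertible. The other direction of (3) follows from (1).
\end{proof}

\begin{definition}
An open subset $U\subset\Spec A$ is {\bf affine} if it is the locus of a flat epimorphism $A\to A_U$.
\end{definition}

\subsubsection{}\label{PropsAff}
If $U=D(I)$ is affine, then by Lemma~\ref{LemEpi}(3) a morphism $A\to B$ factors through $A_U$ if and only if $IB=B$. Hence $A_U$ is unique up to unique isomorphism and, by compactness of $\unit$, finitely presented over $A$. Affine opens are quasi-compact. They are stable under preimages and finite intersections, and the affine opens of $\Spec A_U$ are the affine opens of $\Spec A$ contained in $U$.

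\begin{example}\label{ExL}
If $L\subset A$ is an invertible object of $\cC$, then $D(L)$ is affine. Indeed, the self-braiding of $M=L^{\otimes2}$ is trivial. The morphism $M\to A$ defines an invariant $c$ in $A\otimes\Sym M^\vee$, and the quotient by $c-1$ is the flat algebra
$$A'=\varinjlim\,(A\to A\otimes M^{-1}\to A\otimes M^{-2}\to\cdots).$$
Extensions of $A\to B$ to $A'$ correspond to sections of $B\otimes M\to B$. Such a section is an inverse, so $A\to A'$ is an epimorphism. Finally, $A'/\fp A'=0$ if and only if $L$ is nilpotent in $A/\fp$.
\end{example}

\subsection{Descent}

\begin{lemma}\label{LemDesc}
Let $A\to B$ be faithfully flat, and assume that the primes of $A$ are visible. Then $\Spec B\to\Spec A$ is surjective. If the two preimages in $\Spec(B\otimes_AB)$ of an open $W\subset\Spec B$ coincide, then $W$ is the preimage of an open $U\subset\Spec A$. If $W$ is affine, so is $U$.
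\end{lemma}
\begin{proof}
If $\fp$ is the kernel of $A\to S$ with $S$ simple, then any prime of the non-zero algebra $S\otimes_AB$ gives a prime of $B$ over $\fp$.

Write $W=D(J)$ for an ideal $J$, and set $I=A\cap J$. By flatness, $B/IB$ embeds in $B\otimes_A(B/J)$. By the assumption on $W$, every prime of the latter algebra contains $J\otimes1$. So every compact subobject of $J$ is nilpotent modulo $IB$, and we can take $U=D(I)$.

If $W$ is affine, then $B_W\otimes_AB$ and $B\otimes_AB_W$ belong to the same affine open, so they are uniquely isomorphic over $B\otimes_AB$. Uniqueness gives the cocycle condition, so $B_W=B\otimes_AA'$ for an $A$-algebra $A'$. Flatness of $A'$, and invertibility of $A'\otimes_AA'\to A'$, can be checked after tensoring with $B$. The locus of $A\to A'$ is $U$, by Lemma~\ref{LemEpi}(2) and surjectivity.
\end{proof}

\subsection{The main theorem}

\subsubsection{}\label{Conds}
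We consider two weakenings of {\bf(H)}, named after `semi-invariant' and `affine basis'.
\begin{enumerate}
\item[{\bf(SI)}] For every algebra $A$, the subsets $D(L)$, with $L\subset A$ an invertible object of $\cC$, form a basis of $\Spec A$.
\item[{\bf(AB)}] For every algebra $A$, the affine opens form a basis of $\Spec A$.
\end{enumerate}
By Example~\ref{ExL}, we have {\bf(H)} $\Rightarrow$ {\bf(SI)} $\Rightarrow$ {\bf(AB)}. For compact $V\subset A$, the open $D(V)$ is the preimage of $D(V)\subset\Spec\Sym V$. To verify one of the three conditions, it therefore suffices to write $D(V)\subset\Spec\Sym V$ as a union of opens of the required kind, for each $V\in\cC$.

\begin{theorem}\label{ThmMain}
The following are equivalent for a tensor category $\cC$ over a field $k$.
\begin{enumerate}
\item $\cC$ is realisable.
\item Every algebra $A$ has a geometric realisation for which $t_A$ is surjective.
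\item $\cC$ satisfies {\bf(AB)}.
\end{enumerate}
If $\chr k>0$, they are equivalent to:
\begin{enumerate}
\item[(4)] $\cC$ satisfies {\bf(SI)}.
\end{enumerate}
If $\chr k=0$, or if $\cC$ has moderate growth, they are equivalent to:
\begin{enumerate}
\item[(5)] Every algebra has a geometric realisation.
\end{enumerate}
\end{theorem}

The next three sections contain the proof. The implications (1)$\Rightarrow$(2)$\Rightarrow$(5) and (4)$\Rightarrow$(3) are clear. Proposition~\ref{PropExist} gives (3)$\Rightarrow$(1). Theorem~\ref{ThmVis} gives (5)$\Rightarrow$(2). Under (2) all primes are visible, so Propositions~\ref{PropStable} and~\ref{PropDescend} give (2)$\Rightarrow$(3) and (2)$\Rightarrow$(4).

\section{Schemes}\label{SecSch}

In this section we assume {\bf(AB)}.

\subsection{Existence}

\begin{prop}\label{PropExist}
The category $\cC$ is realisable. The geometric realisation of $A$ is $\bSpec A=(\Spec A,\cO)$, where $\cO(U)=A_U$ for affine $U$.
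\end{prop}
\begin{proof}
For a finite affine cover $U=\bigcup U_i$ of an affine open, $A_U\to\prod A_{U_i}$ is faithfully flat, and $A_{U_i}\otimes_{A_U}A_{U_j}=A_{U_i\cap U_j}$. By \ref{Flat} and quasi-compactness, $U\mapsto A_U$ is a sheaf on the basis of affine opens. It extends to a sheaf $\cO$ with global sections $A$.

The stalk $A_{\fp}=\varinjlim_{U\ni\fp}A_U$ receives a flat epimorphism from $A$. Its locus is the intersection of these $U$, which is $\{\fq\mid\fq\subset\fp\}$. By Lemma~\ref{LemEpi}(1), $A_{\fp}$ is local, and its maximal ideal $\fp A_{\fp}$ lies over $\fp$.

Now consider $\bY=(Y,\cO_Y)$ and a morphism $A\to\Gamma(\bY)$. For $y\in Y$, let $g(y)<A$ be the preimage of the maximal ideal of $\cO_{Y,y}$. If $g(y)$ lies in an affine open $U=D(I)$, then $I$ generates the unit ideal in $\cO_{Y,y}$. By compactness of $\unit$, it does so in $\cO_Y(N)$ for a neighbourhood $N$ of $y$. Hence $g$ is continuous, and $A\to\cO_Y(N)$ extends uniquely to $A_U$. These extensions glue to morphisms $A_U\to\cO_Y(g^{-1}U)$. The morphisms on stalks are local, since the maximal ideal of $A_{g(y)}$ is generated by $g(y)$. We have obtained a morphism $\bY\to\bSpec A$ which induces the given one on global sections. It is unique, because locality determines $g$ and each $A\to A_U$ is an epimorphism.
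\end{proof}

\subsection{Functor of points}

\subsubsection{}
A {\bf $\cC$-scheme} is an object of $\LRS\cC$ which is locally of the form $\bSpec A$. The restriction of $\bSpec A$ to an affine open $U$ is $\bSpec A_U$, so open subspaces of $\cC$-schemes are $\cC$-schemes. We set $h_{\bX}=\LRS\cC(\bSpec-,\bX)$ and $\Phi_A=h_{\bSpec A}=\Alg\cC(A,-)$.

The Zariski topology of \cite{TV} is generated by the finite, jointly faithful families of finitely presented flat epimorphisms. A Zariski open of $\Phi_A$ is the sheaf image of an arbitrary family of $\Phi_B\to\Phi_A$ given by such epimorphisms. Open immersions of sheaves are defined by base change to representable ones. A {\bf scheme relative to $\Ind\cC$} is a Zariski sheaf which admits an epimorphic family of open immersions from representable sheaves, see \cite[D\'efinitions~2.12 and~2.15]{TV}.

\begin{theorem}\label{ThmComp}
The functor $\bX\mapsto h_{\bX}$ is an equivalence from $\cC$-schemes to schemes relative to $\Ind\cC$. Every $h_{\bX}$ is a sheaf for the fpqc topology.
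\end{theorem}
\begin{proof}
Let $A\to B$ be a finitely presented flat epimorphism, and let $\fp$ be in its locus. The locus contains all $\fq\subset\fp$, so $A\to A_{\fp}$ factors through $B$. By finite presentation, so does $A\to A_U$ for some affine $U\ni\fp$. Hence the locus is open. Together with \ref{PropsAff}, this shows that Zariski covers are the finite covers by affine opens. It follows that the Zariski opens of $\Phi_A$ are the functors of points of the open subschemes of $\bSpec A$.

The first statement now follows by gluing, as in \cite[Theorem~5.5.1]{Geom}. Each $h_{\bX}$ is a Zariski sheaf, and an affine cover of $\bX$ gives an epimorphic family of open immersions. A transformation $h_{\bX}\to h_{\bY}$ is thus determined by the compatible morphisms which it defines on the affine opens of $\bX$, and these glue. Conversely, let $\cF$ be a relative scheme with cover $\{\Phi_{A_i}\}$. The sheaves $\Phi_{A_i}\times_{\cF}\Phi_{A_j}$ define open subschemes, along which we glue the $\bSpec A_i$ to a $\cC$-scheme $\bX$. Then $\cF$ and $h_{\bX}$ are quotients of $\bigsqcup\Phi_{A_i}$ by the same equivalence relation.

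Let $A\to B$ be faithfully flat. Two morphisms from an open subscheme of $\bSpec A$ to $\bX$ which agree after base change to $B$ are equal. Indeed, they agree on points by Lemma~\ref{LemDesc}, and on functions because $A_U\subset B\otimes_AA_U$. Now suppose that $g\in h_{\bX}(B)$ has equal images in $h_{\bX}(B\otimes_AB)$. By Lemma~\ref{LemDesc}, we can cover $\Spec A$ by affine opens $U$ such that $g$ maps $\Spec(B\otimes_AA_U)$ into an affine open of $\bX$. Over each $U$ the morphism $g$ descends by \ref{Flat}, and the descended morphisms glue by the uniqueness just proved.
\end{proof}

\section{Visible prime ideals}\label{SecVis}

\subsection{The generic point of a domain}

\subsubsection{}\label{DefGen}
Let $R\in\Alg\cC$ be a domain. An $R$-module is {\bf torsion} if each of its compact subobjects is annihilated by a non-zero subobject of $R$. Torsion modules are closed under subquotients, direct sums and extensions. By \cite{Ga}, the exact functor to the Serre quotient
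$$q:\Mod_{\cC}R\;\to\;\Gen_R$$
has a fully faithful right adjoint $s$.

If $T$ is torsion, then $T\otimes_RM$ and $\Tor_1^R(T,M)$ are subquotients of modules $T\otimes X$, so they are torsion. Morphisms with torsion kernel and cokernel are therefore stable under $-\otimes_RM$. Hence $\Gen_R$ is symmetric monoidal, with right exact tensor product, and $q$ is symmetric monoidal. The unit $\unit=qR$ is a simple object.

The functor $s$ is lax symmetric monoidal, so $Q(R):=sqR$ is an algebra containing $R$. It has no non-zero torsion submodule, and $Q(R)/R$ is torsion. Every non-zero ideal of $Q(R)$ thus meets $R$, and $Q(R)$ is a domain.

\begin{lemma}\label{LemInvert}
Assume that $\chr k=p>0$ and that $\cC$ has moderate growth. For a domain $R$ and a non-zero compact $V\subset R$, there is a domain $R'\supset R$ with $VR'=R'$.
\end{lemma}
\begin{proof}
Denote the inclusion of $V$ by $\phi_1$. Consider the domains $R'\supset R$, equipped with morphisms $\phi_2,\dots,\phi_r:V\to R'$, for which
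$$\phi=(\phi_1,\dots,\phi_r):\;R'\otimes V\to (R')^{\oplus r}$$
has torsion cokernel. The algebra $R$ itself is an example, with $r=1$.

We claim that $r$ is bounded. Since $\dim\End(V^{\otimes n})\le\ell((V\otimes V^\vee)^{\otimes n})<n!$ for large $n$, some non-zero element of $kS_n$ annihilates $V^{\otimes n}$. As $\phi^{\otimes n}$ is an $S_n$-equivariant epimorphism in $\Gen_{R'}$, this element also annihilates $(k^r)^{\otimes n}$. So $r<n$. We choose an example with $r$ maximal and rename $R'$ as $R$.

Let $K\subset R\otimes V$ be the kernel of $\phi$, which we view in degree one of $B=R\otimes\Sym V$. Then every prime $\fp<B$ with $\fp\cap R=0$ contains $K$. Otherwise, take $R'=B/\fp$, and let $\phi_{r+1}$ come from $V\subset\Sym V$. The image of $R'\otimes V\to(R')^{\oplus(r+1)}$ contains the non-zero ideal $KR'$ in the last summand. The cokernel is then an extension of torsion modules, which contradicts the maximality of $r$.

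Let $Z\subset K$ be compact. We apply \ref{Primes} to the products $YZ^N$, with $Y\subset R$ non-zero and compact and $N\ge0$. By the previous paragraph, one of them must be zero. So $q(ZB)$ is a nilpotent ideal in $qB$.

We can choose $Z$ so that $K/RZ$ is torsion. To see this, let $M$ be a finitely generated module and $\psi:M\to R$ a non-zero morphism. The image of
$$\psi\otimes1-1\otimes\psi:\;M\otimes_RM\to M$$
is finitely generated and lies between $\psi(M)\ker\psi$ and $\ker\psi$. It thus agrees with $\ker\psi$ up to torsion. It remains to apply this to $\phi_1,\dots,\phi_r$ in turn, starting from $M=R\otimes V$.

We conclude that, in $\Gen_R$, the graded epimorphism
$$qB\;\tto\;\Sym(\unit^{\oplus r})=\unit[x_1,\dots,x_r]$$
has nilpotent kernel. By Lemma~\ref{LemLift}, some $x_1^m$ lifts to $qB$. Put $W=\Sym^mV$. The component of degree $m$ of the lift is a section of $\phi_1^m:q(R\otimes W)\to\unit$. By duality and adjunction, this section gives a morphism $W^\vee\to Q(R)$ such that
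$$\unit\to W\otimes W^\vee\to Q(R)\otimes Q(R)\to Q(R)$$
is the unit. So $V$ generates the unit ideal of $Q(R)$.
\end{proof}

\subsection{Visibility}

\begin{theorem}\label{ThmVis}
If $\chr k=0$, or if $\cC$ has moderate growth, then all primes are visible.
\end{theorem}
\begin{proof}
Given a domain $R$, it suffices to find a non-zero $R$-algebra in which every non-zero compact $V\subset R$ generates the unit ideal. Then $R$ embeds in any simple quotient of that algebra.

In positive characteristic, we well-order these $V$ and apply Lemma~\ref{LemInvert} by transfinite induction. At limit stages we use that a union of a chain of domains is a domain.

In characteristic zero, consider $R\otimes\bigotimes_V\Sym V^\vee$, with the invariants $c_V$ given by the coevaluations. Since symmetric powers commute with duals, a monomial $\prod_ic_{V_i}^{n_i}$ is the transpose of the multiplication $\bigotimes_i\Sym^{n_i}V_i\to R$. This is non-zero because $R$ is a domain. So the localisation at all $c_V$ is a non-zero algebra, and it has the required property.
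\end{proof}

\section{Necessity}\label{SecNec}

In this section we assume that all primes are visible.

\subsection{Algebraically closed algebras}

\subsubsection{}
We call a non-zero algebra $S$ {\bf algebraically closed} if every non-zero finitely presented $S$-algebra has an $S$-algebra morphism to $S$. These are the Nullstellensatzian objects of \cite{BSY}.

They exist by the usual argument. Set $S_0=\unit$. Given $S_n$, well-order the isomorphism classes of finitely presented $S_n$-algebras. Tensor them together over $S_n$ one by one, omitting each factor which would make the product zero, and call the result $S_{n+1}$. It is non-zero since $\unit$ is compact. Then $S=\varinjlim S_n$ is algebraically closed, because every finitely presented $S$-algebra is defined over some $S_n$.

We fix an algebraically closed $S$. For non-zero compact $Z\subset S$ there is no $S$-algebra morphism $S/ZS\to S$. So $S/ZS=0$, and $S$ is simple. The definition applied to $S\otimes_FF[x]/(f)$ shows that the field $F=S^0$ is algebraically closed. For a finite dimensional $F$-vector space $E$, we write $F[E]$ for the algebra of polynomial functions on $E$.

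\begin{lemma}\label{LemUnif}
Assume that there is $Y\in\cC$ such that $\sum_{w\in S_n}w$ is non-zero on $Y^{\otimes n}$ for all $n$. Then there is an epimorphism $P\tto\unit$ in $\cC$ with the following property. For every $W\in\cC$ and every non-zero $\phi:W\to S$, the composite $P\to\unit\to S$ lifts along the induced morphism $S\otimes W\to S$.

If $\chr k=0$, this holds with $P=\unit$, and $S$ is a projective $S$-module.
\end{lemma}
\begin{proof}
Let $\Sh(Y)=\bigoplus_nY^{\otimes n}$ be the commutative algebra with the shuffle product. The assumption says that $Y\subset\Sh(Y)$ is not nilpotent. By visibility, there is a morphism $\psi:\Sh(Y)\to S'$ to a simple algebra which is non-zero on $Y$. After replacing $S'$ by a simple quotient of $S\otimes S'$, we can assume $S\subset S'$. As $S'\otimes Y\to S'$ is an epimorphism, we can choose a compact $P\subset S'\otimes Y$ which maps onto $\unit\subset S'$.

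Now take $\phi$. For every $S'$-module $T$, applying the internal Hom into $T$ to $S'\otimes W\tto S'$ shows that $T\to T\otimes W^\vee$ is a monomorphism. Hence
$$N:=S'\otimes Y\;\to\;M:=S'\otimes Y\otimes W^\vee$$
is a monomorphism with flat cokernel $C$. In what follows, shuffle algebras are formed over $S'$.

We claim that $\Sh(M)/\Sh(N)$ is flat over $\Sh(N)$. Filter $\Sh(M)$ by the number of tensor factors outside $N$. By flatness, the associated graded algebra is $\Sh(N\oplus C)$. For $i>0$, let $T_i$ be the sum of the words in $N$ and $C$ which start with $C$ and contain $C$ exactly $i$ times. The shuffle product from $\Sh(N)\otimes_{S'}T_i$ to the $i$-th graded piece is concatenation, plus terms with a shorter initial string of letters $N$. So it is an isomorphism, and the claim follows.

Consequently $B=S'\otimes_{\Sh(N)}\Sh(M)$, formed using $\psi$, contains $S'$ and is non-zero. The morphism $M\to B$ transposes to a morphism $S'\otimes Y\to B\otimes W$ which lifts $\psi$ along $\phi$. Its restriction to $P$ solves our lifting problem over $B$. The solutions over varying $S$-algebras are represented by a finitely presented quotient of $S\otimes\Sym(P\otimes W^\vee)$. This quotient is thus non-zero, and so there is a solution over $S$.

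In characteristic zero we take $Y=\unit$ and let $\psi$ send the generator of $\Sh(\unit)=k[y]$ to $1$. Then $P=\unit$. It follows that every epimorphism of $S$-modules onto $S$ splits.
\end{proof}

\subsubsection{}\label{Taut}
Let $V\in\cC$ and $A=\Sym V$. For a finite dimensional $F$-subspace $E\subset\Hom(V,S)$, the evaluation $S\otimes V\to S\otimes_FE^\ast$ is an epimorphism, by \ref{Simple}. It induces
\begin{equation}\label{eqBody}
S\otimes A\;\tto\;S\otimes_FF[E].
\end{equation}

\begin{lemma}\label{LemBody}
Assume that $E=\Hom(V,S)$ is finite dimensional over $F$.
\begin{enumerate}
\item The kernel of \eqref{eqBody} is nilpotent.
\item For $f\in F[E]$, some power $f^m$ with $m>0$ lifts to $(S\otimes A)^0$.
\item For a morphism $\sigma:S\to S'$ to a simple algebra, with $F'=(S')^0$, the natural map $F'\otimes_FE\to\Hom(V,S')$ is bijective.
\item If $\chr k=0$, then $V$ is annihilated by a Schur functor.
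\end{enumerate}
\end{lemma}
\begin{proof}
The kernel is generated by $K=\ker(S\otimes V\to S\otimes_FE^\ast)$. Since $S\otimes_FE^\ast$ is a finitely presented module, $K$ is generated by a compact subobject $Z$. Suppose that $Z$ is not nilpotent. By visibility, it generates the unit ideal in some non-zero algebra over $S\otimes A$, and hence in a non-zero finitely presented one. So some $S$-algebra morphism $S\otimes A\to S$ is non-zero on $Z$. But such morphisms correspond to elements of $E$, and all of them factor through \eqref{eqBody}. This proves (1).

Part (2) follows from Lemma~\ref{LemLift} in positive characteristic, and from Lemma~\ref{LemUnif} in characteristic zero. For (3), note that by (1) every $S$-algebra morphism $S\otimes A\to S'$ factors through \eqref{eqBody}, and so corresponds to an $F$-algebra morphism $F[E]\to F'$.

In characteristic zero, Lemma~\ref{LemUnif} gives $S\otimes V\simeq S^{\oplus r}\oplus K$, and (1) gives $\Sym_S^nK=0$ for some $n$. By the Littlewood--Richardson rule, the Schur functor of the rectangle with $r+1$ rows and $n$ columns annihilates $S\otimes V$, and hence $V$.
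\end{proof}

\subsection{Stable polynomials}
We keep the notation $A=\Sym V$.

\begin{definition}\label{DefStable}
Assume that $E=\Hom(V,S)$ is finite dimensional. By Lemma~\ref{LemBody}(3), a morphism $\sigma:S\to S'$ to a simple algebra takes $f\in F[E]$ to a polynomial $\sigma(f)$ on the $F'$-vector space $\Hom(V,S')$. We call $f\ne0$ {\bf stable} if $\sigma_1(f)$ and $\sigma_2(f)$ are proportional, for all simple $S'$ and all $\sigma_1,\sigma_2:S\to S'$.

We say that $V$ {\bf has enough stable polynomials} if $E$ is finite dimensional and, for each non-zero $a\in E$, there is a stable $f$ with $f(0)=0$ and $f(a)\ne0$.
\end{definition}

\begin{prop}\label{PropStable}
If $A=\Sym V$ has a geometric realisation $\bX=(X,\cO_X)$, then $V$ has enough stable polynomials.
\end{prop}
\begin{proof}
Call an open $W\subset X$ \emph{good} if $V$ generates the unit ideal in $\cO_X(W)$. Suppose that $g:\bY\to\bX$ is a morphism and that $V$ generates the unit ideal in $\cO_{Y,y}$. By locality, it does so in $\cO_{X,g(y)}$, and thus $g(y)$ has a good neighbourhood. Each $a\in\Hom(V,S)$ defines a morphism from the one-point space with algebra $S$ to $\bX$, and hence a point $x_a\in X$. For $a\ne0$, this point has a good neighbourhood.

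\emph{Step 1: affine spaces.} Let $E\subset\Hom(V,S)$ be a finite dimensional subspace. Denote by $\mA_E$ the noetherian space $\Spec F[E]$ with the sheaf $S\otimes_F\cO$, where $\cO$ is the ordinary structure sheaf. Its stalks are local by \ref{Simple}. From \eqref{eqBody} we get a morphism $g_E:\mA_E\to\bX$, which sends $a\in E$ to $x_a$.

Let $W$ be a good open with $O=g_E^{-1}(W)$ non-empty. Let $f_W\in F[E]$ be a squarefree polynomial which defines the union of the codimension one components of the complement of $O$. Then $f_W$ has no zero on $O$, and $\cO(O)=F[E][f_W^{-1}]$ by factoriality. The image of $V$ lies in $S\otimes_FE^\ast$ and generates the unit ideal in $S\otimes_F\cO(O)$. So the linear forms generate the unit ideal in $F[E][f_W^{-1}]$. We have shown that
\begin{equation}\label{eqfW}
f_W(0)=0,\qquad\text{and}\qquad f_W(a)\ne0\ \text{ for all $a\in E$ with $x_a\in W$.}
\end{equation}

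\emph{Step 2: $\Hom(V,S)$ is finite dimensional.} Suppose first that $\sum_{w\in S_n}w$ vanishes on $V^{\otimes n}$ for some $n$. This element does not vanish on $(F^n)^{\otimes n}$, so there is no epimorphism $S\otimes V\to S^{\oplus n}$. By \ref{Taut}, the dimension is less than $n$.

Otherwise Lemma~\ref{LemUnif} applies, and we take $P$ as there. Put $I=\Hom(V,S)\setminus\{0\}$, and let $\beta I$ be the compact space of ultrafilters on $I$. Its clopen subsets $\beta J$, for $J\subset I$, form a basis. The products $S^J$ in $\Alg\cC$ define a sheaf $\beta J\mapsto S^J$, whose stalk at an ultrafilter $\mathcal U$ is $S^{\mathcal U}=\varinjlim_{J\in\mathcal U}S^J$.

This stalk is simple. Indeed, a non-zero morphism $Z\to S^{\mathcal U}$ with $Z$ compact is represented by a family of non-zero morphisms $Z\to S$, indexed by some $J\in\mathcal U$. The lifts $P\to S\otimes Z$ from Lemma~\ref{LemUnif} all have the same source. They therefore combine to a morphism $P\to S^J\otimes Z$ which lifts $P\to\unit\to S^J$. So $Z$ generates the unit ideal.

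The tautological morphism $V\to S^I$ is non-zero in every stalk. It gives a morphism of locally ringed spaces $\beta I\to\bX$, whose image contains all $x_a$ with $a\ne0$ and is covered by good opens. By compactness, finitely many good opens $W_1,\dots,W_N$ suffice. By \eqref{eqfW}, the origin in any finite dimensional $E\subset\Hom(V,S)$ is then the zero set of at most $N$ polynomials. Krull's theorem gives $\dim_FE\le N$.

\emph{Step 3: stability.} Now take $E=\Hom(V,S)$. By \eqref{eqfW}, it suffices to show that each $f_W$ is stable. Let $S'$ be a simple algebra which admits a morphism from $S$, and put $F'=(S')^0$ and $E'=\Hom(V,S')$. As in Step 1 we have $g_{E'}:\mA_{E'}\to\bX$, defined without reference to $S$.

Every $\sigma:S\to S'$ gives a base change morphism $b_\sigma:\mA_{E'}\to\mA_E$ in $\LRS\cC$. The universal property of $\bX$ implies $g_E\circ b_\sigma=g_{E'}$. Hence the ordinary ring of functions on $g_{E'}^{-1}(W)$ is $F'[E'][\sigma(f_W)^{-1}]$. Since $F$ is algebraically closed, $\sigma(f_W)$ is squarefree. Up to a scalar, it is therefore determined by this subring of $F'(E')$, which does not depend on $\sigma$.
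\end{proof}

\begin{prop}\label{PropDescend}
If $V$ has enough stable polynomials, then $D(V)\subset\Spec\Sym V$ is a union of affine opens. If $\chr k=p>0$, it is a union of opens $D(L)$ with $L$ invertible.
\end{prop}
\begin{proof}
By Lemma~\ref{LemBody}(1), we can identify $\Spec(S\otimes A)$ with $\Spec F[E]$. The preimage of $D(V)$ is the complement of the origin. It is the union of the $D(f)$, for stable $f$ with $f(0)=0$. As $\Spec(S\otimes A)\to\Spec A$ is surjective, it suffices to show that each such $D(f)$ is the preimage of an open of the required kind.

Lift a power $f^m$ to $h\in(S\otimes A)^0$. Put $T=S\otimes S$, and let $h_1,h_2\in(T\otimes A)^0$ be the images of $h$ under the two inclusions $\iota_1,\iota_2:S\to T$. A morphism from $T\otimes A$ to a simple algebra $S'$ is a triple $(\sigma_1,\sigma_2,b)$ with $b\in\Hom(V,S')$, and it sends $h_i$ to $\sigma_i(f)(b)^m$. Stability and visibility give $D(h_1)=D(h_2)$. By Lemma~\ref{LemDesc}, the affine open $D(h)=D(f)$ descends to an affine open of $\Spec A$.

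Now assume $\chr k=p$. Rescale $f$ and $h$ so that $f(a)=1$ for some $a\in E$. Let $u\in T^0$ be the image of $h_1$ under the $T$-algebra morphism $T\otimes A\to T$ defined by $\iota_2\circ a$. If $\sigma_1(f)=\lambda\sigma_2(f)$, then $(\sigma_1,\sigma_2):T\to S'$ sends $u$ to $\lambda^m\ne0$. So $u$ is invertible, and $h_1-uh_2$ lies in every prime and is nilpotent. After raising $h$ and $u$ to a power of $p$, we can assume $h_1=uh_2$.

The submodule $Sh\simeq S$ of $S\otimes A$ then has equal pullbacks to $T\otimes A$. By descent, $Sh=S\otimes L$ for a subobject $L\subset A$. This $L$ is simple, because $S\otimes L$ is a simple module. The evaluation $L^\vee\otimes L\to\unit$ becomes invertible after tensoring with $S$, so $L$ is invertible. The preimage of $D(L)$ is $D(h)$.
\end{proof}

This completes the proof of Theorem~\ref{ThmMain}.

\section{Classification}\label{SecClass}

\subsection{Invariants}
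We start with a lemma which holds over any field. Its second part settles the point raised in \cite[Remark~1.3.2]{Geom}.

\begin{lemma}\label{LemH}
\begin{enumerate}
\item Condition {\bf(H)} holds if and only if every finitely generated algebra $A$ is a finitely generated $A^0$-module. In that case, $A$ is already a finitely generated module over a finitely generated subalgebra of $A^0$.
\item If {\bf(H)} holds, then $\Spec A\to\Spec A^0$ is a homeomorphism for all $A\in\Alg\cC$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) it suffices to consider $A=\Sym V$. The open $D(V)$ is a union of opens $D(f)$ if and only if $V$ is nilpotent modulo finitely many homogeneous invariants $f_i$ of positive degree. By induction on the degree, this implies that $A$ is a finitely generated module over the algebra generated by the $f_i$. Conversely, if $A$ is finitely generated over $A^0$, then its quotient by the invariants of positive degree is compact, so such $f_i$ exist.

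For (2) we need surjectivity. After localising, we can assume that $A^0$ is local with maximal ideal $\fq$, and we must show $\fq A\ne A$. Otherwise, finitely many $g_i\in\fq$ generate the unit ideal in a finitely generated subalgebra $B$. Choose an exact, faithful, cocontinuous $k$-linear functor $\Omega$ from $\Ind\cC$ to vector spaces which preserves compact objects, see \cite[Theorem~1.9.15]{EGNO}. By (1), $\Omega B$ is a finitely generated faithful $B^0$-module, and $\sum g_i\,\Omega B=\Omega B$. Nakayama's lemma gives $1\in\sum g_iB^0\subset\fq$, a contradiction.
\end{proof}

\subsection{The classification theorem}
For the rest of the paper, $k$ is algebraically closed.

\subsubsection{}
Let $G$ be an affine supergroup scheme, with an element $z\in G(k)$ of order at most two which acts on $k[G]$, by conjugation, as the parity automorphism. Then $\Rep(G,z)$ is the category of representations on which $z$ acts by parity. For $z=1$, which we require if $\chr k=2$, this is the representation category of an ordinary affine group scheme. For $V\in\Rep(G,z)$, let $G_V$ be the reduced algebraic group underlying the image of $G$ in $GL(V)$. We say that $G$ is {\bf centrally toric} if, for all $V$, the identity component $G_V^\circ$ is a torus which is central in $G_V$.

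\begin{theorem}\label{ThmClass}
\begin{enumerate}
\item If $\chr k>0$, then $\cC$ is realisable if and only if every finitely generated tensor subcategory has enough projectives, and has finitely many simple objects up to tensoring with its invertible objects.
\item If $\chr k=0$, then $\cC$ is realisable if and only if $\cC\simeq\Rep(G,z)$ with $G$ centrally toric.
\item Condition {\bf(H)} holds if and only if every finitely generated tensor subcategory of $\cC$ is finite and, in case $\chr k=0$, semisimple.
\end{enumerate}
In particular, realisable categories have moderate growth.
\end{theorem}

\subsubsection{}\label{Inputs}
The rest of this section contains the proof. It uses the following three results.
\begin{enumerate}
\item[(a)] If $\chr k=0$ and every object of $\cC$ is annihilated by a Schur functor, then $\cC$ is of the form $\Rep(G,z)$. If $\cC$ is finite and semisimple, it is of this form with $G$ a finite group. See \cite{Del02}, and \cite[Appendix~B]{CS2} for the passage to categories which are not finitely generated.
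\item[(b)] If $\chr k>0$ and $\cC$ is finite, then every finitely generated algebra $A$ is a finitely generated $A^0$-module. This is \cite[Proposition~4.5]{CFNO}, which builds on \cite{CF,GR}.
\item[(c)] The fundamental group $\pi$ of $\cC$, see \cite[\S 8]{Del90}, is an affine group scheme in $\cC$. Its Hopf algebra $H$ coacts on all objects, naturally and compatibly with tensor products. On $H$ itself this coaction is conjugation, and it is trivial only on sums of copies of $\unit$. Sending $X\boxtimes Y$ to $X\otimes Y$, with natural coaction on $X$ and trivial coaction on $Y$, is an equivalence from $\cC\boxtimes\cC$ to the category of $H$-comodules in $\cC$. If $\cC$ is finitely generated, so is the algebra $H$.
\end{enumerate}

\subsection{Super tannakian categories}

\begin{prop}\label{PropSuper}
In any characteristic, $\Rep(G,z)$ is realisable if and only if $G$ is centrally toric. If it satisfies {\bf(H)}, then all $G_V$ are finite.
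\end{prop}
\begin{proof}
All primes are visible by Theorem~\ref{ThmVis}. Let $\omega$ be the forgetful functor to super vector spaces, or to vector spaces if $z=1$. Its right adjoint $\omega_\ast$ is a direct summand of induction from the trivial subgroup, and is exact, faithful and cocontinuous. By the Barr--Beck theorem and the projection formula, it identifies (super) vector spaces with modules over $S=\omega_\ast\unit=k[G/\langle z\rangle]$, so that $S\otimes-$ corresponds to $\omega$. By Hilbert's Nullstellensatz, $S$ is algebraically closed. We have $F=k$, and $E=\Hom(V,S)$ is the dual of the even part of $\omega V$.

The simple $S$-algebras are the $S\otimes F'$ for field extensions $F'/k$. Algebra morphisms $S\to S\otimes F'$ are the $F'$-points of $G/\langle z\rangle$, and they take $f\in k[E]$ to its translates. So the stable polynomials are the semi-invariants of $G_V$. By Propositions~\ref{PropExist}, \ref{PropStable} and~\ref{PropDescend}, realisability is equivalent to the following: for all $V$, the origin of $E$ is the zero set of a family of homogeneous semi-invariants of $G_V$.

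Assume this, and fix $V$. Replacing $V$ by $V\oplus V^{\otimes2}$ does not change $G_V$, and ensures that $G_V$ acts on $E$ with finite kernel. Let $f_1,\dots,f_n$ be homogeneous semi-invariants which cut out the origin, so that $(f_i):E\to\mA^n$ is finite. Their characters give $\chi:G_V\to\mG_m^n$. The kernel of $\chi$ preserves the finite fibres of $(f_i)$, so it is finite. Hence $G_V^\circ$ is a torus. It is central, because the connected group $[G_V,G_V^\circ]$ lies in $\ker\chi$. Under {\bf(H)} we can take the $f_i$ invariant, and then $G_V=\ker\chi$ is finite.

Conversely, let $G_V^\circ$ be a central torus. By Schur's theorem, a group whose centre has finite index has a finite commutator subgroup. So there is a homomorphism from $G_V$ to a torus with finite kernel $N$. The algebra $k[E]$ is finite over $k[E]^N$, and the latter is spanned by homogeneous semi-invariants since $G_V/N$ is diagonalisable. Those of positive degree cut out the origin.
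\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmClass} in characteristic zero]
If $\cC$ is realisable, then Proposition~\ref{PropStable}, Lemma~\ref{LemBody}(4) and \ref{Inputs}(a) give $\cC\simeq\Rep(G,z)$. Part (2) follows from Proposition~\ref{PropSuper}.

If {\bf(H)} holds, the same proposition shows that the algebraic quotients of $G$ are finite supergroup schemes. So all finitely generated tensor subcategories are finite. Moreover, for $\epsilon:X\tto\unit$, the kernel of $\Sym X\to\unit$ lies in $D(X)$. By {\bf(H)}, some homogeneous invariant of degree $n>0$ is not in this kernel. This gives a section of $\epsilon^{\otimes n}$, and composing with $\epsilon^{\otimes(n-1)}\otimes X$ gives a section of $\epsilon$. So $\cC$ is semisimple. The converse follows from \ref{Inputs}(a), Noether's theorem on invariants of finite groups, and Lemma~\ref{LemH}(1).
\end{proof}

\subsection{Positive characteristic}
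We now assume $\chr k=p>0$.

\begin{lemma}\label{LemExt}
Every two-dimensional subspace $N\subset\Ext^1(\unit,\unit)$ contains the class of a non-split extension $0\to\unit\xrightarrow{\alpha}X\to\unit\to0$ for which $\alpha^n:\unit\to\Sym^nX$ is non-zero for all $n$.
\end{lemma}
\begin{proof}
Let $0\to N^\ast\to Y\to\unit\to0$ be the universal extension, and let $c$ be the braiding on $Y\otimes Y$. The subobject $N^\ast\otimes Y+Y\otimes N^\ast$ has colength one. Its image under $1-c$ equals that of $N^\ast\otimes Y$. This image has length at most $3$, since $1-c$ kills the symmetric tensors in $N^\ast\otimes N^\ast$. So $\ell(\Sym^2Y)\ge9-4=5$. As in \eqref{eqFib}, the quotient of $Y\otimes Y$ by $N^\ast\otimes N^\ast$ is $Y\times_{\unit}Y$, on which $1-c$ has image of length $2$. So the cokernel of $\Sym^2N^\ast\to\Sym^2Y$ has length $3$.

If the latter morphism is injective, then $\ell(\Sym^2Y)=6$, and we take any non-zero $a\in N^\ast$. Otherwise its kernel contains a product $ab$ of non-zero linear forms, since $k$ is algebraically closed, and then $aY\subset\Sym^2Y$ has length at most $2$. In both cases $X=Y/ka$ has $\Sym^2X=\Sym^2Y/aY$ of length at least $3$.

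The kernel of $X^{\otimes2}\to\Sym^2X$ thus has length at most one. All composition factors in sight are $\unit$, so the quadratic presentation of $\Sym X$ shows that $\ell_n=\ell(\Sym^nX)$ satisfies $\ell_n\ge2\ell_{n-1}-\ell_{n-2}$. Hence $\ell_n\ge n+1$. The filtration of $\Sym^nX$ by the $\alpha^i\Sym^{n-i}X$ has $n+1$ subquotients, each of length at most one. So none of them vanishes, and $\alpha^n\ne0$.
\end{proof}

\begin{prop}\label{PropFinite}
A finitely generated tensor category satisfies {\bf(H)} if and only if it is finite.
\end{prop}
\begin{proof}
Finite categories satisfy {\bf(H)} by \ref{Inputs}(b) and Lemma~\ref{LemH}(1). Conversely, assume {\bf(H)}. Then $\cC$ is realisable, so Section~\ref{SecNec} applies and all spaces $\Hom(V,S)$ are finite dimensional. We use the notation of \ref{Inputs}(c).

\emph{Step 1: an ordinary algebraic group.} Write $H$ as a quotient of some $\Sym V$. By Lemma~\ref{LemBody}(1) and \ref{Simple}, there is a surjection
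\begin{equation}\label{eqG}
S\otimes H\;\tto\;S\otimes_FF[G]
\end{equation}
with nilpotent kernel, for a reduced affine scheme $G$ of finite type over $F$. For every reduced $F$-algebra $R$ we have $G(R)=\pi(S\otimes_FR)$. So $G$ is an algebraic group, and \eqref{eqG} is a morphism of Hopf algebras over $S$.

The elements of $H^0$ are invariant under conjugation. By Lemma~\ref{LemH}(1), $F[G]$ is finite over the image of $F\otimes H^0$. Hence all conjugacy classes of $G$ are finite, and $G^\circ$ is central. We will show that $G$ is finite. Assume the contrary.

\emph{Step 2: a character of $\pi$.} By Schur's theorem, $G/[G,G]$ has positive dimension. Like any commutative affine algebraic group of positive dimension, it surjects onto $\mG_m$ or $\mG_a$. So $F[G]$ contains an element which is transcendental over $F$ and is either group-like or primitive. By Lemma~\ref{LemLift}, some $p$-power of it lifts to $t\in(S\otimes H)^0$. The equations which say that $t$ is group-like, or primitive, hold modulo nilpotent elements. After replacing $t$ by a further $p$-power, they hold exactly.

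Now $t$ is a homomorphism to a commutative group, so it is invariant under conjugation. By \ref{Inputs}(c), it lies in $(S\otimes H^0)^0=F\otimes H^0$. We claim that we can choose $t$ in $H^0$, still transcendental and group-like or primitive. Write $t=\sum c_i\otimes t_i$, with the $c_i$ linearly independent over $k$. If $t$ is primitive, so are all $t_i$, and one of them is transcendental. If $t$ is group-like, so is its specialisation at any $k$-point of the domain generated by the $c_i$. Distinct group-like elements are linearly independent, so there are only finitely many specialisations. Hence $t$ is constant, that is, $t\in H^0$.

\emph{Step 3: the contradiction.} If $t$ is group-like, it defines an invertible $H$-comodule of infinite order. This is an object $L\boxtimes L'$ of $\cC\boxtimes\cC$, so $\cC$ has an invertible object of infinite order, say $L$. Then $\Sym(L^{\otimes2})$ is not compact and has invariants $k$. This contradicts Lemma~\ref{LemH}(1).

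Suppose that $t$ is primitive. Let $X$ be a self-extension of the trivial comodule $\unit$, and let $\nu$ be the composite $X\tto\unit\hookrightarrow X$. The coaction on $X$ is $1+\nu\otimes t_X$, for a primitive $t_X\in H^0$ which depends linearly on the class of $X$. Every primitive element of $H^0$ occurs. We have
$$\Ext^1_{\cC\boxtimes\cC}(\unit,\unit)=\Ext^1_{\cC}(\unit,\unit)\oplus\Ext^1_{\cC}(\unit,\unit),$$
and the second summand corresponds to trivial coactions. So every primitive element of $H^0$ already occurs for an extension in $\cC$ with its natural coaction.

All non-zero elements in the span of $t$ and $t^p$ are primitive and transcendental. Lemma~\ref{LemExt} thus gives an extension $X$ in $\cC$ with $t_X$ transcendental and with $\Sym^n\nu\ne0$ for all $n$. The coaction on $\Sym^nX$ is then a polynomial in $t_X$ of degree exactly $n$, with leading coefficient $\Sym^n\nu$. However, by Lemma~\ref{LemH}(1), $\Sym X$ is a quotient of a direct sum of copies of one of its compact subobjects. So these degrees are bounded, a contradiction.

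\emph{Step 4: conclusion.} As $G$ is finite and \eqref{eqG} has nilpotent kernel, every element of $H^0$ is algebraic over $k$. By Lemma~\ref{LemH}(1), $H$ is compact. The regular comodule therefore corresponds to a subquotient of some $Y\boxtimes Y'$ in $\cC\boxtimes\cC$. For $X\in\cC$, the coaction embeds the natural comodule $X$ in the product of the regular comodule with the trivial comodule $X$. So $X\boxtimes\unit$ is a subquotient of $Y\boxtimes(Y'\otimes X)$, and $X$ is a subquotient of some $Y^{\oplus n}$. An abelian category of this kind has a projective generator, by \cite[Proposition~2.14]{Del90}. So $\cC$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmClass} in positive characteristic]
By \ref{Conds}, each of {\bf(H)} and {\bf(SI)} holds for $\cC$ if and only if it holds for all finitely generated tensor subcategories. So (3) follows from Proposition~\ref{PropFinite}. For (1), by Theorem~\ref{ThmMain}, we can assume that $\cC$ is finitely generated and we must characterise {\bf(SI)}.

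Let $\Pic\cC$ be the group of invertible objects. Choose a free abelian subgroup $\Lambda$, with a basis consisting of squares, such that $\Pic\cC/\Lambda$ is torsion. Then $O=\bigoplus_{L\in\Lambda}L$ is an algebra, being a tensor product of Laurent algebras. The group $\Lambda$ acts freely on the classes of simple objects, because any $L$ which fixes $M$ embeds in $M\otimes M^\vee$, and so do all its powers. Hence $O\otimes M$ is a simple $O$-module for simple $M$, and this gives a bijection between $\Lambda$-orbits and simple $O$-modules.

Finitely generated $O$-modules thus have finite length and are flat. They are rigid, since they are cokernels of morphisms between rigid modules and $\otimes_O$ is exact. They form a finitely generated tensor category $\cD$, the de-equivariantisation of $\cC$. Algebras in $\cD$ are $O$-algebras in $\cC$, with the same ideals and invariants.

\emph{The category $\cC$ satisfies {\bf(SI)} if and only if $\cD$ satisfies {\bf(H)}.} Let $L$ be an invertible subobject of an $O$-algebra, and take $n>0$ with $L^{\otimes n}\in\Lambda$. Then $L^n$ generates the same ideal as an invariant element, which proves one direction. Conversely, for an ideal $I<A$ in $\cC$, let $I'$ be the ideal generated by the invertible subobjects of $I$. Then $(O\otimes I)^0\subset O\otimes I'$. By {\bf(H)} for $\cD$, compact subobjects of $O\otimes I$ are nilpotent modulo $O\otimes I'$. So $D(I)=D(I')$.

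\emph{The category $\cD$ is finite if and only if $\cC$ has enough projectives and finitely many $\Pic\cC$-orbits of simple objects.} Let $\cD$ be finite. Then there are finitely many $\Lambda$-orbits. Embed $O$ in an injective object $Q$ of $\cD$. Since $O\otimes-$ is exact, $Q$ is injective in $\Ind\cC$. It therefore contains $\bigoplus_{L\in\Lambda}L\otimes I$, where $I$ is the injective hull of $\unit$. Each simple object of $\cC$ has finite multiplicity in $Q$, so $I$ has finitely many composition factors in each $\Lambda$-orbit. Hence $I$ is compact, and the objects $I^\vee\otimes X$ provide enough projectives.

For the converse, note that $O\otimes-$ preserves projectives. It remains to show that $\Pic\cC$ is finitely generated, since then $\Lambda$ has finite index. Let $X$ be a self-dual object which generates $\cC$, and let $M_1=\unit,M_2,\dots,M_r$ represent the $\Pic\cC$-orbits of simple objects. Write each composition factor of each $X\otimes M_i$ as $L\otimes M_j$, and let $\Pi$ be the group generated by the finitely many $L$ that are used. By induction on $n$, all composition factors of $X^{\otimes n}$ have the form $L\otimes M_j$ with $L\in\Pi$. So $\Pi=\Pic\cC$.

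Part (1) now follows from Proposition~\ref{PropFinite} applied to $\cD$. Finally, $O\otimes-$ preserves lengths, so $\cC$ has moderate growth when $\cD$ is finite.
\end{proof}

\section{Examples}\label{SecEx}

\subsection{Groups and supergroups}

\begin{example}
Let $G$ be an affine group scheme of finite type over $k$. By Theorem~\ref{ThmMain} and Proposition~\ref{PropSuper}, every algebra in $\Rep\,G$ has a geometric realisation if and only if $G_{\red}^\circ$ is a torus which is central in $G_{\red}$. This includes the products $G_rT$ of a Frobenius kernel and a maximal torus in a reductive group. In contrast, {\bf(H)} holds only for finite $G$.
\end{example}

\begin{example}
Centrality cannot be omitted. Let $G$ be the normaliser of the diagonal torus in $SL_2$, and let $V$ be the natural representation. The semi-invariants in $\Sym V=k[x,y]$ are polynomials in $xy$, and these do not separate the axes from the origin. By Proposition~\ref{PropStable}, $\Sym V$ has no geometric realisation, although $G$ has a subgroup of index two whose representation category is realisable.
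\end{example}

\begin{example}
In characteristic zero, $\Rep(GL(1|1),z)$ is realisable. For the natural representation $V$, every $\Sym^nV$ with $n>0$ is simple of dimension $1|1$. So {\bf(SI)} fails, and condition (4) in Theorem~\ref{ThmMain} does need positive characteristic.
\end{example}

\subsection{Other tensor categories}

\begin{example}
If $\chr k=p>0$, then every equivariantisation of a finite tensor category by a torus of positive dimension is realisable, but does not satisfy {\bf(H)}. The simplest instances beyond super tannakian categories are $\Ver_{p^n}\boxtimes\Rep\,\mG_m$, for $n>1$.
\end{example}

\begin{example}
Let $\chr k=0$, and let $V$ be an object which is annihilated by no Schur functor, such as the generating object of Deligne's category $\Rep(GL_t)$ for $t\notin\mathbb{Z}$. By Theorem~\ref{ThmVis}, Proposition~\ref{PropStable} and Lemma~\ref{LemBody}(4), the algebra $\Sym V$ has no geometric realisation.
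\end{example}

\end{document}
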